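\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aR}{\mathcal{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

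\begin{document}

\title{Strict homotopical monads associated to Quillen adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Quillen adjunction with left proper domain, subject to smallness hypotheses, we construct a strict monad on the domain that preserves all weak equivalences and models the derived monad. Its ordinary cobar construction recovers the homotopical resolution of Blumberg and Riehl, which comes from a monad only up to homotopy. There is a dual theorem for comonads, and the properness hypotheses are sharp. We also show that every accessible monad on the $\infty$-category of a left proper combinatorial model category is presented by a strict homotopical monad on that same model category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Completions, descent spectral sequences, and resolutions of the identity in Goodwillie calculus are all built by iterating the monad of an adjunction $F\colon \aC\rightleftarrows\aD\colon G$. When the adjunction is Quillen, one would like this monad to be strict, so that its iterates form a cosimplicial object, and also to preserve weak equivalences. The two demands pull against each other. The monad $GF$ is strict but usually has the wrong homotopy type. The composite $GRFQ$ of the derived functors, where $Q$ and $R$ are cofibrant and fibrant replacements, has the right homotopy type but comes with no unit map.

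Blumberg and Riehl \cite{BR} showed that a strict cosimplicial resolution exists nonetheless, provided that $Q$ is a comonad and $R$ is a monad. Their resolution is not the cobar construction of a monad on $\aC$: the unit is a zig-zag $1\leftarrow Q\to GRFQ$, and the resolutions assemble into a 2-functor on the free adjunction only in a mixed lax and colax sense \cite[\S8]{BR}. They identify the corresponding defect of the counit as an obstacle in Goodwillie calculus \cite[\S7]{BR}.

In this paper we remove the zig-zag. Suppose that the model categories are accessible, or are cofibrantly generated in the sense made precise in section~\ref{sec:cloven}. Theorem~\ref{thm:main} constructs a strict monad $T$ on $\aC$ and a map of monads
\[ \theta\colon T\longrightarrow GRF \]
that is a weak equivalence at cofibrant objects. The monad $T$ always restricts to a homotopical monad on the cofibrant objects, and \emph{it preserves all weak equivalences when $\aC$ is left proper}. Its ordinary cobar construction is then naturally equivalent to the resolution of \cite{BR}. Dually, in the accessible case, there is a strict homotopical comonad on $\aD$ when $\aD$ is right proper. These hypotheses cannot be improved: by Theorem~\ref{thm:iff}, the existence of such monads on all coslices of $\aC$ is equivalent to left properness.

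The construction does not need the adjunction to be given on the point-set level. Theorem~\ref{thm:infty} shows that if $\aC$ is left proper and combinatorial, then \emph{every} accessible monad on its $\infty$-category is presented by a strict homotopical monad on $\aC$, and dually for comonads. For instance, derived completion is itself presented by a strict monad.

Earlier approaches to strictness restrict $\aC$, change $\aC$, or treat particular monads. If all objects of $\aC$ are cofibrant, then $GRF$ is already homotopical \cite[\S4]{BR}; this amounts to passing to the algebraically fibrant objects of Nikolaus \cite{Nikolaus} and Bourke \cite{Bourke}. One can make all objects cofibrant by replacing $\aC$ with a category of coalgebras, following Ching--Riehl \cite{CR} and Bourke--Henry \cite{BH}, but the resulting monad then acts on coalgebras. Mazel-Gee \cite{MG} and Riehl--Verity \cite{RV} provide a homotopy coherent monad on the $\infty$-category. Point-set models for specific monads arising from operads are given by Harper--Hess \cite{HH} and Petersen--Roca i Lucio--Yalin \cite{PRY}. We know of no earlier general strictification on $\aC$ itself. Unlike \cite{BR}, we work only with model categories, and not with arbitrary homotopical categories.

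Our method is to replace $\aD$ by an equivalent category of spans $X\leftarrow Z\to GY$ whose legs are trivial fibrations with chosen lifting data. Such spans are familiar from homotopy fiber products of model categories \cite{Bergner}, and the lifting data are the cleavages of Garner--K\k{e}dziorek--Riehl \cite{GKR}. The new point is that the free span on an \emph{arbitrary} object $X$ has the correct homotopy type.

Sections~\ref{sec:derived} and~\ref{sec:cloven} contain background on resolutions and cleavages. The main construction occupies section~\ref{sec:strict}, and section~\ref{sec:proper} shows that its hypotheses are needed. Section~\ref{sec:infty} treats monads on $\infty$-categories, and section~\ref{sec:apps} gives applications to completions and calculus.

\section{Homotopical functors and derived monads}\label{sec:derived}

We begin by saying what it means to derive a monad without losing its structure. Model categories are complete and cocomplete, and a functor is \emph{homotopical} if it preserves weak equivalences. A \emph{fibrant replacement monad} is a monad with fibrant values whose unit is a natural weak equivalence. Cofibrant replacement comonads are defined dually.

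\begin{defn}\label{defn:derived}
Let $S$ be a monad on a model category $\aC$ that preserves weak equivalences between cofibrant objects. A \emph{derived monad} for $S$ is a homotopical monad $T$ on $\aC$ with a map of monads $\theta\colon T\to S$ that is a weak equivalence at each cofibrant object. A derived monad for a Quillen adjunction $F\dashv G$ is a derived monad for $GRF$, where $R$ is some fibrant replacement monad. \emph{Derived comonads} are defined dually.
\end{defn}

\subsection*{Comparing resolutions}

Let $(Q,q,\delta)$ be a cofibrant replacement comonad on $\aC$ and let $(S,\eta,\mu)$ be any monad. There is a coaugmented cosimplicial endofunctor $Q(SQ)^{\bullet+1}$. Its cofaces apply $Q\eta Q\cdot\delta\colon Q\to QSQ$ to one copy of $Q$, and its codegeneracies apply $\mu\cdot SqS\colon SQS\to S$ at one interior copy of $Q$. The cosimplicial identities hold because this is the cobar construction of the composite adjunction from $Q$-coalgebras through $\aC$ to $S$-algebras, evaluated on cofree coalgebras. For $S=GRF$ it is the resolution of \cite[Corollary 4.6]{BR}.

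\begin{lem}\label{lem:compare}
Suppose $S$ preserves weak equivalences between cofibrant objects and $\theta\colon T\to S$ is a map of monads that is a weak equivalence at cofibrant objects. Then $q$ and $\theta$ induce maps of coaugmented cosimplicial objects
\[ T^{\bullet+1}X\longleftarrow Q(TQ)^{\bullet+1}X\longrightarrow Q(SQ)^{\bullet+1}X, \]
natural in $X$. The right map is a levelwise weak equivalence. So is the left map, if $T$ is homotopical, or if $T$ preserves cofibrant objects and $X$ is cofibrant.
\end{lem}

\begin{proof}
The construction is functorial in the monad and the comonad, and $q$ is a map of comonads to the identity. By 2-of-3, $T$ preserves weak equivalences between cofibrant objects. Thus $\theta Q$ is a natural weak equivalence between homotopical functors, which proves the first claim. The second follows by induction on $n$ from the factorization
\[ QT\bigl(Q(TQ)^nX\bigr)\xrightarrow{\ q\ } T\bigl(Q(TQ)^nX\bigr)\longrightarrow T(T^nX). \qedhere \]
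\end{proof}

\section{Cloven maps and the small object argument}\label{sec:cloven}

Our monads will come from freely adjoining solutions to lifting problems. Following \cite[\S2.2]{GKR}, we record those solutions in a form that does not require a generating set.

Fix a functorial factorization of maps $f\colon A\to B$ as $A\xrightarrow{\lambda_f}M_f\xrightarrow{\rho_f}B$. A \emph{cleavage} of $f$ is a map $c\colon M_f\to A$ with $c\lambda_f=1$ and $fc=\rho_f$. A morphism of cloven maps $(f,c)\to(f',c')$ is a commutative square $(h,k)\colon f\to f'$ with $hc=c'M(h,k)$. An identity map has a unique cleavage, namely $\rho$, and every square between identities is a morphism of cloven maps.

We say that the factorization \emph{detects} a weak factorization system $(\aL,\aR)$ if each $\lambda_f$ lies in $\aL$ and each map that admits a cleavage lies in $\aR$. A functorial $(\aL,\aR)$-factorization has this property. So does the first step of the small object argument for a generating set. In the latter case, a cleavage is a choice of solution to every lifting problem against a generator. The next lemma is a variant of one in \cite[\S2.2]{GKR}.

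\begin{lem}\label{lem:lift}
Suppose the factorization detects $(\aL,\aR)$. Let $(h,k)$ be a square from $f\colon A\to B$ to a cloven map $(f',c')\colon A'\to B'$. If $A\to A'\times_{B'}B$ lies in $\aR$, then $f$ has a cleavage that makes $(h,k)$ a morphism of cloven maps.
\end{lem}

\begin{proof}
Choose a lift in the square
\[ \xymatrix@C=70pt{ A\ar@{=}[r]\ar[d]_{\lambda_f} & A\ar[d]^{(h,f)}\\ M_f\ar[r]_-{(c'M(h,k),\,\rho_f)}\ar@{-->}[ur] & A'\times_{B'}B. } \]
\end{proof}

\subsection*{Free cloven objects}

We use two existence theorems. A weak factorization system is \emph{accessible} if the category is locally presentable and the system has an accessible functorial factorization. A model category is accessible if both of its weak factorization systems are. Combinatorial model categories are accessible.

\begin{thm}[{\cite[\S\S2.2--2.3]{GKR}, \cite[Theorems 2.18 and 3.15]{Bird}}]\label{thm:GKR}
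For an accessible weak factorization system on $\aM$, the forgetful functor from cloven $\aR$-maps to $\aM^{\mathbf 2}$ is a right adjoint isofibration between locally presentable categories. So is its pullback along any right adjoint between locally presentable categories. The same holds for the dually defined cloven $\aL$-maps, with left adjoints in place of right adjoints.
\end{thm}

\begin{thm}[{\cite[Theorem 4.4]{Garner}}]\label{thm:garner}
Let $\aP$ be a complete and cocomplete category that satisfies one of the following conditions.
\begin{itemize}
\item[$(*)$] Each representable functor preserves $\kappa$-filtered colimits for some $\kappa$.
\item[$(\dagger)$] There is a proper, well-copowered orthogonal factorization system, with right class $\mathsf M$, such that each representable functor preserves $\kappa$-filtered unions of $\mathsf M$-subobjects for some $\kappa$.
\end{itemize}
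Then for any set of maps in $\aP$, the forgetful functor to $\aP$ from the category of objects with chosen extensions along those maps has a left adjoint.
\end{thm}

We consider Quillen adjunctions $F\colon\aC\rightleftarrows\aD\colon G$ of either of two kinds.
\begin{itemize}
\item[(Acc)] Both model categories are accessible. Cleavages refer to fixed accessible functorial factorizations.
\item[(Gen)] Both model categories are cofibrantly generated, and either both satisfy $(*)$, or both satisfy $(\dagger)$ with $G(\mathsf M_{\aD})\subseteq\mathsf M_{\aC}$. Cleavages are chosen lifts against fixed generating sets.
\end{itemize}
The condition on $G$ is automatic when $\mathsf M_{\aD}$ is the class of strong monomorphisms, as it is for subspace inclusions of topological spaces.

Let $\aD^{\cl}$ be the category of objects $Y$ with a cleavage of $Y\to *$ as a fibration. By the theorems above, $\aD^{\cl}\to\aD$ has a left adjoint. From now on, $R$ denotes the resulting monad. In case (Gen) it is Garner's monad, as used in \cite{BR}.

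In both cases $R$ is a fibrant replacement monad. To see this, factor the unit as a trivial cofibration $Y\to Y'$ followed by a fibration $Y'\to RY$. By Lemma~\ref{lem:lift} the fibration underlies a map in $\aD^{\cl}$, so by freeness it has a section under $Y$. The unit is therefore a retract of $Y\to Y'$. A cofibrant replacement comonad $Q$ on $\aC$ is obtained dually in case (Acc), and from \cite[Corollary 3.1]{BR} in case (Gen).

\section{Strict homotopical resolutions}\label{sec:strict}

We now construct the monad. With section~\ref{sec:infty} in mind, we allow $F$ to be defined on a different model for $\aC$. Thus we fix Quillen adjunctions
\[ K\colon\aB\rightleftarrows\aC\colon H,\qquad F\colon\aB\rightleftarrows\aD\colon G, \]
the first of which is a Quillen equivalence, and work in one of two cases. In the \emph{basic case}, $\aB=\aC$, the functors $K$ and $H$ are identities, and (Acc) or (Gen) holds. In the \emph{extended case}, all three model categories are accessible.

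Call an object of $\aC$ \emph{good} if it is fibrant or if we are in the basic case. On good objects $H$ computes $\bR H$, and it preserves and reflects weak equivalences. If $Z$ is cofibrant and $X$ is good, then a map $KZ\to X$ is a weak equivalence if and only if its adjunct is \cite[\S1.3.3]{Hovey}.

\subsection*{Cloven spans}

A \emph{span} $(X,Z,Y)$ consists of objects $X\in\aC$, $Z\in\aB$, and $Y\in\aD$, with maps
\[ HX\longleftarrow Z\longrightarrow GY. \]
Spans form a category $\aP$ in which limits and colimits are computed componentwise.

\begin{defn}
A \emph{cloven span} is a span with cleavages of both legs as trivial fibrations, a cleavage of $Y\to *$ as a fibration, and, in the extended case, a cleavage of $X\to *$ as a fibration. Write $\aE$ for the category of cloven spans and maps preserving the cleavages. Write $U\colon\aE\to\aC$ and $V\colon\aE\to\aD$ for the projections to $X$ and $Y$. A map in $\aE$ is a \emph{weak equivalence} if its image under $V$ is one.
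\end{defn}

\begin{lem}\label{lem:free}
The forgetful functor $\aE\to\aP$ has a left adjoint $\Phi$.
\end{lem}

\begin{proof}
Suppose the model categories are accessible. Then $\aP$ is complete and is a comma category of accessible functors, so it is locally presentable. The functor sending a span to the three or four arrows to be cloven is accessible and preserves limits, so it is a right adjoint. Apply Theorem~\ref{thm:GKR} to the product of the relevant weak factorization systems.

In case (Gen), a cloven span is a span with chosen extensions along the maps
\begin{gather*}
(A',A,FA)\to(A',A',FA'),\qquad (A,A,FA')\to(A',A',FA'),\\
(\emptyset,\emptyset,B)\to(\emptyset,\emptyset,B'),
\end{gather*}
where $A\to A'$ is a generating cofibration of $\aC$ and $B\to B'$ is a generating trivial cofibration of $\aD$. It remains to check the hypotheses of Theorem~\ref{thm:garner} for $\aP$. The set of maps $(X,Z,Y)\to(X',Z',Y')$ is a finite limit of the sets
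\[ \aC(X,X'),\quad \aC(Z,Z'),\quad \aD(Y,Y'),\quad \aC(Z,X'),\quad \aD(FZ,Y'). \]
Hence $\aP$ inherits $(*)$. Under $(\dagger)$, the condition on $G$ ensures that the componentwise factorization of a map of spans passes through a span. This gives a proper, well-copowered factorization system on $\aP$. Its unions are images of coproducts, so they are componentwise, and $\aP$ inherits $(\dagger)$ as well.
\end{proof}

It follows that $U$ and $V$ have left adjoints
\[ LX=\Phi(X,\emptyset,\emptyset),\qquad NY=\Phi(\emptyset,\emptyset,Y). \]
We will identify their homotopy types without analyzing the construction of $\Phi$. Call a map of spans $(X'',Z'',Y'')\to(X',Z',Y')$ a \emph{cover} if $X''\to X'$ and $Y''\to Y'$ are fibrations and the maps
\[ Z''\to HX''\times_{HX'}Z',\qquad Z''\to GY''\times_{GY'}Z' \]
are trivial fibrations.

\begin{lem}\label{lem:section}
Suppose the unit $u\colon p\to\Phi p$ factors in $\aP$ as $p\xrightarrow{a}p''\xrightarrow{g}\Phi p$, where $g$ is a cover. Then $p''$ can be cloven so that $g$ lies in $\aE$ and has a section $s$ in $\aE$ with $su=a$.
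\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lift} to each cleavage to make $g$ a map in $\aE$. The universal property of $\Phi p$ gives $s$ with $su=a$. Since $gsu=u$, it also gives $gs=1$.
\end{proof}

\begin{cor}\label{cor:cof}
The component in $\aC$ of each unit $p\to\Phi p$ is a cofibration.
\end{cor}

\begin{proof}
Write $\Phi p=(X',Z',Y')$, and factor the component $X\to X'$ as a cofibration $X\to X''$ followed by a trivial fibration. The unit factors through the cover $(X'',\,HX''\times_{HX'}Z',\,Y')\to\Phi p$. By Lemma~\ref{lem:section}, $X\to X'$ is a retract of $X\to X''$.
\end{proof}

\subsection*{Constructing the adjunction}

The following factorization is the heart of the argument, and it is the only place where properness enters.

\begin{prop}\label{prop:factor}
Let $p_0=(X_0,Z_0,Y_0)$ be a span in which $Z_0$ is cofibrant and $KZ_0\to X_0$ is a weak equivalence. Suppose that $\aC$ is left proper or that $X_0$ is cofibrant. Then any map from $p_0$ to a cloven span $e=(X',Z',Y')$ factors as
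\[ p_0\longrightarrow(X'',Z'',Y'')\longrightarrow e, \]
where the second map is a cover and $Y_0\to Y''$ is a weak equivalence.
\end{prop}

\begin{proof}
First factor $Y_0\to Y'$ as a trivial cofibration $Y_0\to Y''$ followed by a fibration. Put $W_Y=GY''\times_{GY'}Z'$, so that $W_Y\to Z'$ is a fibration. Factor the induced map $Z_0\to W_Y$ as a cofibration $Z_0\to Z_1$ followed by a trivial fibration.

Next form the pushout
\[ \xymatrix{ KZ_0\ar[r]^-{\sim}\ar[d] & X_0\ar[d]\\ KZ_1\ar[r] & X_1. } \]
The left map is a cofibration, so the bottom map is a weak equivalence. This holds by left properness, or by \cite[Proposition 13.1.2]{Hirschhorn} if $X_0$ is cofibrant. The maps $X_0\to X'$ and $KZ_1\to KZ'\to X'$ induce a map $X_1\to X'$. Factor it as a trivial cofibration $X_1\to X''$ followed by a fibration. Since $X''$ is good and $Z_1$ is cofibrant, $Z_1\to HX''$ is a weak equivalence.

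Put $W_X=HX''\times_{HX'}Z'$. The projection $W_X\to Z'$ is a fibration. The projection $W_X\to HX''$ is a trivial fibration, being a pullback of $Z'\to HX'$. Hence the induced map $Z_1\to W_X$ is a weak equivalence.

We now have weak equivalences from $Z_1$ to $W_X$ and to $W_Y$ that agree over $Z'$. Factor the resulting map as
\[ Z_1\longrightarrow Z''\longrightarrow W_X\times_{Z'}W_Y, \]
a trivial cofibration followed by a fibration. Both projections from the pullback are fibrations. Thus $Z''\to W_X$ and $Z''\to W_Y$ are fibrations, and they are trivial by 2-of-3. This says that $(X'',Z'',Y'')\to e$ is a cover. The maps $X_0\to X''$, $Z_0\to Z''$, and $Y_0\to Y''$ give the required factorization.
\end{proof}

Write $\Psi=\bL F\circ\bR H\colon\Ho\aC\to\Ho\aD$; in the basic case this is $\bL F$. A cloven span $e=(X',Z',Y')$ and a map $a\colon X\to Ue$ in $\aC$ determine a map
\[ \bR H(X)\longrightarrow HX'\cong Z'\longrightarrow GY' \]
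in $\Ho\aB$. Since $Y'$ is fibrant, this has a derived adjunct
\[ \phi(a)\colon\Psi X\longrightarrow Ve. \]
The construction is natural in $X$ and $e$. Write $\eta$ for the unit of $L\dashv U$.

\begin{prop}\label{prop:types}
\begin{enumerate}
\item The unit $Y\to VNY$ is a weak equivalence for every $Y\in\aD$.
\item If $\aC$ is left proper or $X$ is cofibrant, then $\phi(\eta_X)\colon\Psi X\to VLX$ is an isomorphism in $\Ho\aD$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Proposition~\ref{prop:factor} to $(\emptyset,\emptyset,Y)\to NY$. By Lemma~\ref{lem:section}, $Y\to VNY$ is a retract of the weak equivalence $Y\to Y''$.

For (ii), write $LX=(X',Z',Y')$. Choose a trivial cofibration $X\to X_0$ with $X_0$ good, and extend $\eta_X$ to a map $X_0\to X'$. In the basic case we take $X_0=X$; in the extended case the extension exists because $X'$ is fibrant. Note that $X_0$ is cofibrant if $X$ is.

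Choose a weak equivalence $Z_0\to HX_0$ with $Z_0$ cofibrant, and lift the composite $Z_0\to HX'$ through the trivial fibration $Z'\to HX'$. This factors the unit as
\[ (X,\emptyset,\emptyset)\longrightarrow(X_0,Z_0,FZ_0)\longrightarrow LX. \]
By Proposition~\ref{prop:factor}, the second map factors through a cover $g\colon e''\to LX$ such that $FZ_0\to Ve''$ is a weak equivalence. By Lemma~\ref{lem:section}, we may regard $g$ as a map in $\aE$ with a section $s$ satisfying $Us\cdot\eta_X=a$, where $a$ is the composite $X\to X_0\to Ue''$.

Under the identification $\bR H(X)\cong Z_0$, the map $\phi(a)$ is the class of $FZ_0\to Ve''$, so it is invertible. Naturality gives
\[ Vs\cdot\phi(\eta_X)=\phi(a),\qquad Vg\cdot\phi(a)=\phi(\eta_X), \]
and $Vg\cdot Vs=1$. Thus $\phi(\eta_X)$ is a retract of an isomorphism.
\end{proof}

\begin{thm}\label{thm:adj}
The adjunctions $L\colon\aC\rightleftarrows\aE\colon U$ and $N\colon\aD\rightleftarrows\aE\colon V$ have the following properties.
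\begin{enumerate}
\item The functors $N$ and $V$ are homotopical, and the unit and counit of $N\dashv V$ are weak equivalences.
\item The functor $U$ is homotopical, and the legs of the spans form a zig-zag of natural weak equivalences between $HU$ and $GV$.
\item The functor $L$ preserves weak equivalences between cofibrant objects. If $\aC$ is left proper, then $L$ is homotopical.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $V$ preserves and reflects weak equivalences by definition. So (i) follows from Proposition~\ref{prop:types}(i) and a triangle identity. For (ii), the legs are trivial fibrations and $V$ has fibrant values, so $GV$ and $HU$ are homotopical. Now use that $H$ reflects weak equivalences between good objects. Part (iii) follows from Proposition~\ref{prop:types}(ii) and the naturality of $\phi(\eta_X)$.
\end{proof}

\subsection*{Derived monads and comonads}

Specializing to the basic case gives our main theorem.

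\begin{thm}\label{thm:main}
Let $F\colon\aC\rightleftarrows\aD\colon G$ be a Quillen adjunction satisfying \textup{(Acc)} or \textup{(Gen)}. There are a monad $T$ on $\aC$ and a map of monads $\theta\colon T\to GRF$ such that
\begin{enumerate}
\item the unit $X\to TX$ is a cofibration for every $X$;
\item $\theta_X$ is a weak equivalence for every cofibrant $X$;
\item if $\aC$ is left proper, then $T$ preserves all weak equivalences.
\end{enumerate}
In particular, $T$ restricts to a homotopical monad on the full subcategory of cofibrant objects, and it is a derived monad for $F\dashv G$ when $\aC$ is left proper.
\end{thm}

\begin{proof}
Take $T=UL$. Parts (i) and (iii) follow from Corollary~\ref{cor:cof} and Theorem~\ref{thm:adj}.

Since identities are uniquely and naturally cloven, there is a functor
\[ b\colon\aD^{\cl}\to\aE,\qquad b(Y)=(GY,GY,Y), \]
in which both legs are identities. The composite $Ub$ is the right adjoint $\aD^{\cl}\to\aD\to\aC$, whose monad is $GRF$. A functor that commutes with right adjoints induces a map between their monads, so we obtain $\theta\colon T\to GRF$. Explicitly, $\theta_X=U\beta_X$, where $\beta_X\colon LX\to b(RFX)$ is adjunct to the unit $\eta'_X\colon X\to GRFX$.

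Suppose $X$ is cofibrant. Then $\phi(\eta'_X)$ is the class of the weak equivalence $FX\to RFX$. Since $V\beta_X\cdot\phi(\eta_X)=\phi(\eta'_X)$, Proposition~\ref{prop:types}(ii) shows that $\beta_X$ is a weak equivalence. Hence so is $\theta_X$.
\end{proof}

\begin{cor}\label{cor:resolution}
In the situation of Theorem~\ref{thm:main}, suppose $\aC$ is left proper.
\begin{enumerate}
\item The cobar construction $X\to T^{\bullet+1}X$ is connected to the resolution $QX\to Q(GRFQ)^{\bullet+1}X$ of \cite{BR} by a natural zig-zag of levelwise weak equivalences of coaugmented cosimplicial objects.
\item The adjunction $L\dashv U$ defines a strict 2-functor from the free adjunction to homotopical categories, homotopical functors, and natural transformations. Its values on objects are $\aC$ and a category $\aE$ homotopy equivalent to $\aD$.
\end{enumerate}
Without left properness, both statements hold after restricting to the full subcategories of cofibrant $X\in\aC$ and of those $e\in\aE$ with $Ue$ cofibrant.
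\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:compare} with Theorems~\ref{thm:adj} and~\ref{thm:main}. For the last sentence, Corollary~\ref{cor:cof} shows that $ULX$ is cofibrant when $X$ is, and that $UNY$ is always cofibrant. So both adjunctions restrict.
\end{proof}

\begin{thm}\label{thm:comonad}
Let $F\colon\aC\rightleftarrows\aD\colon G$ be a Quillen adjunction between accessible model categories. There are a comonad $T'$ on $\aD$ whose counit is a fibration and a map of comonads $FQG\to T'$ that is a weak equivalence at fibrant objects. If $\aD$ is right proper, then $T'$ preserves all weak equivalences. The duals of Theorem~\ref{thm:adj}, in the basic case, and of Corollary~\ref{cor:resolution} also hold.
\end{thm}

\begin{proof}
Apply the basic case to the opposite adjunction. Apart from the model category axioms, the arguments above used only the existence of free objects, so we need only supply the corresponding cofree ones.

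Spans are replaced by cospans $Y\to W\leftarrow FX$ in $\aD$. These form a cocomplete comma category of accessible functors, which is therefore locally presentable. A cloven cospan has cleavages of its two legs as trivial cofibrations and of $\emptyset\to X$ as a cofibration. The functor extracting these three arrows preserves colimits, so it is a left adjoint. By the last sentence of Theorem~\ref{thm:GKR}, the forgetful functor from cloven cospans to cospans has a right adjoint. The same theorem provides the cofree cloven objects that define $Q$.
\end{proof}

\begin{rem}
The functor $U$ lifts to strict $T$-algebras, so $Y\mapsto UNY$ is a homotopical model for $\bR G$ with values in strict algebras. We do not claim that strict $T$-algebras present the $\infty$-category of all homotopy coherent algebras.
\end{rem}

\section{The role of properness}\label{sec:proper}

Left properness was used once in section~\ref{sec:strict}, and one might hope to avoid it. In fact it can be recovered from the conclusion. The following result is in the spirit of Rezk's characterization of properness by coslice categories \cite[\S2]{Rezk}.

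\begin{thm}\label{thm:iff}
An accessible model category $\aC$ is left proper if and only if, for every object $A$, every Quillen adjunction from $A/\aC$ to an accessible model category has a derived monad. Dually, $\aC$ is right proper if and only if, for every $A$, every Quillen adjunction from an accessible model category to $\aC/A$ has a derived comonad.
\end{thm}

\begin{proof}
Slices and coslices inherit accessibility and properness, so the forward implications are Theorems~\ref{thm:main} and~\ref{thm:comonad}. We prove the first converse; the second is dual.

Let $A\to X$ be a weak equivalence and $A\to B$ a cofibration. Work in $A/\aC$, where $B$ is cofibrant and $\emptyset\to X$ is a weak equivalence. We must show that $i_B\colon B\to B\sqcup X$ is a weak equivalence. Let $\theta\colon T\to S=R(B\sqcup-)$ be a derived monad for the Quillen adjunction $A/\aC\rightleftarrows B/\aC$, and write $r\colon B\sqcup X\to SX$ for the fibrant replacement.

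Factor $\theta_X$ as a weak equivalence $TX\to M$ followed by a fibration $\pi\colon M\to SX$. Every map in the zig-zag
\[ B\longrightarrow S\emptyset\xleftarrow{\ \theta\ }T\emptyset\longrightarrow TX\longrightarrow M \]
is a weak equivalence. By naturality of $\theta$, the composite of this zig-zag with $\pi$ equals $ri_B$ in the homotopy category. Since $B$ is cofibrant and $\pi$ is a fibration between fibrant objects, the homotopy lifting property lets us represent the zig-zag by a weak equivalence $w\colon B\to M$ with $\pi w=ri_B$.

Because $\theta$ preserves units, the composite $x\colon X\to TX\to M$ satisfies $\pi x=ri_X$. We thus have maps
\[ B\xrightarrow{\ i_B\ }B\sqcup X\xrightarrow{(w,x)}M\xrightarrow{\ \pi\ }SX \]
whose adjacent composites are the weak equivalences $w$ and $r$. By 2-of-6, $i_B$ is a weak equivalence.
\end{proof}

Without left properness, even the unit may fail to have a strict model. In such cases the zig-zag in \cite{BR} is unavoidable.

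\begin{example}
Let $\aC$ be non-negatively graded associative dg rings with the projective model structure. Consider the adjunction $\aC\rightleftarrows\bZ[x]/\aC$, where $x$ has degree $0$. The ring $\bF_p$ has a cofibrant model $A$ that is free on a generator $e$ of degree $1$, with $de=p$, together with generators of degree at least $3$. The derived unit at $\bF_p$ is $A\to A\sqcup\bZ[x]$. In the target every boundary of degree $1$ is divisible by $p$, so the cycle $ex-xe$ is nonzero in $H_1$.

Suppose a strict map $\bF_p\to M$ represented the derived unit. The isomorphism $A\sqcup\bZ[x]\to M$ in $\Ho\aC$ would then factor through the strict coproduct $\bF_p\sqcup\bZ[x]=\bF_p[x]$. This is impossible, because the latter has $H_1=0$.
\end{example}

Nor can one keep both of the original categories in Theorem~\ref{thm:adj}, even when they are proper.

\begin{example}
A left adjoint from chain complexes over $\bZ$ to chain complexes over $\bF_p$ is additive, so it sends multiplication by $p$ to zero. As it preserves cokernels, it sends $\bZ\to\bZ/p$ to an isomorphism. It therefore cannot agree with $\bF_p\otimes^{\bL}-$ on all objects.
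\end{example}

\section{Strict models for monads on $\infty$-categories}\label{sec:infty}

Many monads are first constructed on the $\infty$-category $\aC_\infty$ obtained by inverting the weak equivalences of $\aC$, with no Quillen adjunction out of $\aC$ in sight. The extended case of section~\ref{sec:strict} applies to them.

Localization preserves finite products \cite[\S7.1]{Cisinski}, so it is compatible with composition of homotopical functors and natural transformations. A homotopical monad $T$ on $\aC$ therefore induces a monad $T_\infty$ on $\aC_\infty$, and an adjunction $L\dashv U$ of homotopical functors induces an adjunction $L_\infty\dashv U_\infty$.

Recall from \cite[\S4.7.3]{HA} that the monad of an adjunction is the endomorphism monad of the right adjoint, and so depends only on that functor. It is characterized by an action on the right adjoint $U$ for which $T\to TUL\to UL$ is an equivalence. For a strict adjunction with $T=UL$, this composite is the identity. Hence the monad of $L_\infty\dashv U_\infty$ is $(UL)_\infty$.

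By Dugger's theorem \cite{Dugger}, every combinatorial model category receives a left Quillen equivalence from a \emph{presentation}: a left Bousfield localization, at a set of maps, of the projective model structure on simplicial presheaves on a small category. Every presentable $\infty$-category underlies a combinatorial model category \cite[A.3.7.6]{HTT}, and hence underlies a presentation. The following lemma is standard.

\begin{lem}\label{lem:present}
If $\aB$ is a presentation and $\aM$ is combinatorial, then every colimit-preserving functor $f\colon\aB_\infty\to\aM_\infty$ is the derived functor of a left Quillen functor.
\end{lem}

\begin{proof}
Replacing $\aM$ by a presentation, we may assume that it is simplicial. By \cite[4.2.4.4]{HTT}, the restriction of $f$ to the representables comes from a strict diagram of cofibrant objects in $\aM$. The simplicial left Kan extension of this diagram is left Quillen for the projective model structure. Its derived functor preserves colimits and agrees with $f$ on representables. By \cite[5.1.5.6]{HTT}, it is equivalent to the composite of $f$ with the localization. It therefore inverts the localizing maps, so the Kan extension is left Quillen on $\aB$.
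\end{proof}

\begin{thm}\label{thm:infty}
Let $\aC$ be a combinatorial model category. If $\aC$ is left proper, then every accessible monad on $\aC_\infty$ is equivalent, as a monad, to $T_\infty$ for a strict homotopical monad $T$ on $\aC$. If $\aC$ is right proper, the same holds for accessible comonads.
\end{thm}

\begin{proof}
The algebras for an accessible monad on a presentable $\infty$-category form a presentable $\infty$-category \cite{HM}. So the given monad is that of an adjunction $f\colon\aC_\infty\rightleftarrows\aD_\infty\colon g$ with $\aD$ combinatorial. Choose a presentation $K\colon\aB\rightleftarrows\aC\colon H$. Lemma~\ref{lem:present} gives a Quillen adjunction $F\colon\aB\rightleftarrows\aD\colon G$ with $\bL F\simeq f\circ\bL K$, and hence with $\bR G\simeq\bR H\circ g$.

Apply Theorem~\ref{thm:adj} in the extended case. The functors $L$ and $U$ are homotopical, and $V_\infty$ is an equivalence. Since $U$ and $V$ have fibrant values,
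\[ \bR H\circ U_\infty\simeq\bR G\circ V_\infty\simeq\bR H\circ g\circ V_\infty. \]
As $\bR H$ is an equivalence, $U_\infty\simeq g\circ V_\infty$. Thus $U_\infty$ and $g$ have equivalent monads, and we may take $T=UL$.

The coalgebras for an accessible comonad on $\aC_\infty$ also form a presentable $\infty$-category \cite[Proposition 3.8]{Ramzi}. By Lemma~\ref{lem:present}, the forgetful functor is derived from a left Quillen functor $\aB\to\aC$. By Theorem~\ref{thm:comonad}, it is then equivalent over $\aC_\infty$ to the localization of the left adjoint in a strict adjunction of homotopical functors. The comonad of that adjunction is the required one.
\end{proof}

\section{Completions and Goodwillie calculus}\label{sec:apps}

We close by returning to the two applications considered in \cite{BR}. There the derived completion $\hat X$ is defined as the homotopy limit of $Q(GRFQ)^{\bullet+1}X$. When $\aC$ is left proper, Corollary~\ref{cor:resolution} identifies it with the homotopy limit of $T^{\bullet+1}X$, so that its coaugmentation can be taken to be an actual map out of $X$.

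One can ask further whether completion is a monad. Bauer and Libman \cite{BL} gave it an $A_\infty$ structure. Dror Farjoun and Ivanov \cite{DI} proved that, for any monad on an $\infty$-category with totalizations, the totalization of its cobar construction again underlies a monad. (Their notion of monad agrees with Lurie's by \cite{Haugseng}.) We can make this structure strict.

\begin{cor}
Let $F\colon\aC\rightleftarrows\aD\colon G$ be a Quillen adjunction between combinatorial model categories, with $\aC$ left proper. There is a strict homotopical monad on $\aC$ that induces the derived completion $X\mapsto\hat X$ on $\aC_\infty$.
\end{cor}

\begin{proof}
Completion is the totalization of the cobar construction of $T_\infty$, so it underlies a monad by \cite{DI}. The functor $T_\infty$ is a composite of adjoints between presentable $\infty$-categories, and so is accessible. Completion is thus a small limit of accessible functors, which is again accessible. Apply Theorem~\ref{thm:infty}.
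\end{proof}

\subsection*{Simplicial enrichments}

For calculus one wants simplicial functors. A combinatorial simplicial model category has accessible simplicial functorial factorizations, produced by the enriched small object argument of \cite[Theorem 6.1]{BR}.

\begin{prop}\label{prop:simp}
Suppose that $F\dashv G$ is a simplicial Quillen adjunction between accessible simplicial model categories, and that the chosen factorizations are simplicial. Then the monads, comonads, and comparison maps of Theorems~\ref{thm:main} and~\ref{thm:comonad} are simplicial.
\end{prop}

\begin{proof}
Cloven maps are the algebras for a simplicial pointed endofunctor of the arrow category. They therefore form a simplicial category whose cotensors are created by the forgetful functor. Since $G$ preserves cotensors, $\aE$ and $\aD^{\cl}$ are cotensored simplicial categories, and $U$ and $b$ are simplicial functors preserving cotensors. A left adjoint to such a functor is simplicially enriched, as are its unit and counit \cite[Theorem 4.85]{Kelly}. This applies to $U$ and to $Ub$, so $T$, $GRF$, and $\theta$ are simplicial. The argument for comonads is dual.
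\end{proof}

\begin{cor}
Let $\Sigma^\infty\colon\aC\rightleftarrows\Stab(\aC)\colon\Omega^\infty$ be a simplicial Quillen adjunction between combinatorial simplicial model categories that presents the stabilization of $\aC$. If $\aC$ is left proper, then $\Omega^\infty R\Sigma^\infty Q$ is naturally weakly equivalent to a strict simplicial homotopical monad on $\aC$. If $\Stab(\aC)$ is right proper, then $\Sigma^\infty Q\Omega^\infty R$ is naturally weakly equivalent to a strict simplicial homotopical comonad on $\Stab(\aC)$.
\end{cor}

\begin{proof}
Use the zig-zag $T\leftarrow TQ\to\Omega^\infty R\Sigma^\infty Q$ and its dual, together with Proposition~\ref{prop:simp}.
\end{proof}

Under these hypotheses, the corollary removes the first of the two obstacles to a point-set chain rule listed in \cite[\S7]{BR}. It says nothing about the second, which concerns monoidal fibrant replacement. The chain rule itself has since been proved for $\infty$-categories by Blans and Blom \cite{BB}.

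\end{document}
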